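\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cant}{2^{\N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\title[A short proof of base dependence for KL-randomness]{A short proof of base dependence for\\ Kolmogorov--Loveland randomness}
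\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kjos-Hanssen showed that a real can be Kolmogorov--Loveland (KL) random in
base $4$ without being KL-random in base $2$. His proof adapts the
construction with which Liu and Meng separated KL-randomness from
Martin-L\"of (ML) randomness. We give a short proof that assumes nothing from
either paper. It quotes only the existence of a universal ML-test and the
splitting theorem of Merkle, Miller, Nies, Reimann and Stephan. An elementary
minimization over c.e.\ families of finite sets takes the place of the weak
limits in the earlier proof, one explicit system of parity equations takes
the place of its random matrices, and one telescoping sum takes the place of
its analysis of individual wagers. The same argument proves the theorem of
Liu and Meng.
\end{abstract}

\maketitle

\section{Introduction}

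Computable randomness of a real is independent of the base in which the real
is expanded \cite{BMN}, and Nies asked whether this is also true of
KL-randomness; see \cite[Section 9]{Rute}. Soon after Liu and Meng \cite{LM}
proved that KL-randomness is strictly weaker than ML-randomness, Kjos-Hanssen
\cite{KH} used their construction to answer the question in the negative. The
purpose of this paper is to give a simpler proof of his theorem.

The \emph{halves} of $X\in\cant$ are the sequences $X_0(n)=X(2n)$ and
$X_1(n)=X(2n+1)$. The real $0.X$ has the base-$4$ digits
$W_X(n)=2X_0(n)+X_1(n)$.

\begin{theorem}[{\cite[Theorem 1.1]{KH}}]\label{thm:main}
Some Borel probability measure $\rho$ on $\cant$ has the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X\in\supp\rho$, then both halves of $X$ fail to be ML-random, and
$X$ fails to be KL-random in base $2$.
\item With $\rho$-probability one, $W_X$ is KL-random in base $4$.
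\end{enumerate}
In particular, KL-randomness of a real in base $4$ does not imply its
KL-randomness in base $2$.
\end{theorem}

The only earlier proof we know is the one in \cite{KH}, and it rests on all
of \cite{LM}. There each strategy is rescaled so that its wager fractions are
square-summable \cite[Lemma 2]{LM}. Its runs are classified by means of weak
limits in $L^2$ \cite[Lemma 3]{LM}. The equations are taken from a list of
sparse supports and matrices obtained by the probabilistic method
\cite[Lemma 4]{LM}. Four estimates on the bits forced by these equations are
then maintained, together with a bound on program lengths, and are combined
to bound the capital \cite[Sections 5 and 6]{LM}. To this \cite{KH} adds a
translation of base-$4$ strategies into binary ones and two lemmas that steer
the equations to even and odd positions in turn.

We use none of these steps. The main tool is Lemma~\ref{lem:pool}, whose
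proof needs only an infimum and a few searches. Sections~\ref{sec:bet}
and~\ref{sec:split} contain standard material, and the whole of the argument
is in Sections~\ref{sec:pools}--\ref{sec:proof}.

\subsection*{Idea of the proof}
At each stage we choose a finite pool of digit positions, divided into $2^r$
blocks, and impose $r$ parity equations on each half of $X$ within the pool.
A strategy cannot detect the equations unless it reads at least half of the
blocks completely. The blocks come from a c.e.\ family of finite sets that
nearly minimizes the probability of being read completely. Forming unions
cannot lower this probability much further, so the members of the family are
read on almost the same inputs. As a result, a strategy almost always either
reads the entire pool by a known time, or detects nothing at this or any
later stage. In the second case it is in effect playing a fair game. In the
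first case its gain can be computed, and we choose the right-hand sides of
the equations so that the expected gain is negligible. All of this is
computable from $r$, so for large $r$ the solutions lie deep inside a
universal ML-test.

\subsection*{Earlier work}
The plan of making both halves nonrandom and then invoking the splitting
theorem is due to Kjos-Hanssen \cite{KH}. The outline of the construction is
that of Liu and Meng \cite{LM}. From them we take the measure defined by
parity equations on disjoint finite sets, the alternative between reading a
whole pool and learning nothing, the time horizons, the choice of right-hand
sides by averaging, and the fixing of all non-effective data before the
number of equations. They also use an upper bound on query probabilities to
limit late queries, as we do. Congruence conditions were used against
KL-strategies earlier by Petrovi\'c \cite{P}. Diagonalizing against a
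weighted sum of capitals is classical; see \cite[Section 7.4]{N09}, and
\cite{BHKM,KL} for non-monotonic betting. Lemma~\ref{lem:hide} is the usual
construction of a resilient function from a linear code \cite{BBR,CGH},
applied to the Hadamard code. What is new here is Lemma~\ref{lem:pool}, and
the observation that expected capital at the horizons is all one has to
control, so that individual wagers never need to be examined.

\section{Betting in base $4$}\label{sec:bet}

We use the definitions of \cite{KH}. A \emph{strategy in base $b$} is a pair
$(\pi,d)$ of total computable functions on $b^{<\N}$. The \emph{scan rule}
$\pi$ has values in $\N$, with $\pi(w)\ne\pi(v)$ whenever $w$ is a proper
prefix of $v$. The \emph{capital} $d$ has nonnegative real values, equals $1$
at the empty string, and satisfies $d(v)=\frac1b\sum_{c<b}d(vc)$. The
\emph{transcript} of the strategy on $W\in b^{\N}$ is the union of the
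strings $v_t$, where $v_0$ is empty and $v_{t+1}$ is $v_t$ followed by
$W(\pi(v_t))$. We call $W$ \emph{KL-random in base $b$} if $d(v_t)$ is
bounded for every strategy, and we apply the same term to the real with
expansion $W$.

Until Section~\ref{sec:remarks}, strategies are in base $4$, running one on
$X\in\cant$ means running it on $W_X$, and a \emph{position} is a digit
position. Thus a query to position $n$ reveals both $X_0(n)$ and $X_1(n)$.
Let $\lambda$ be the uniform measure on $\cant$. The set $[v]_\pi$ of those
$X$ whose transcript begins with $v$ is given by prescribing the digits at
$|v|$ distinct positions, the positions \emph{read along $v$}. So
$\lambda([v]_\pi)=4^{-|v|}$, and for $s\le t$ and every function $g$ of
$v_s$,
\begin{equation}\label{eq:fair}
\int g\,d(v_t)\,d\lambda=\int g\,d(v_s)\,d\lambda .
\end{equation}

Say that a strategy \emph{wins} on $X$ if $d(v_t)\to\infty$. By
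\eqref{eq:fair} and Fatou's lemma, this happens only on a $\lambda$-null set.
The next lemma is the familiar savings trick.

\begin{lemma}\label{lem:save}
If no strategy wins on $X$, then $W_X$ is KL-random in base $4$.
\end{lemma}

\begin{proof}
Suppose $(\pi,d)$ has unbounded capital on $X$. Compute rationals
$\tilde d(v)$ within $1$ of $d(v)$. Let $d^{(k)}$ follow $d$ up to the first
$v$ with $\tilde d(v)\ge2^k+1$ and stay constant afterwards. Then
$d'=\sum_{k\ge1}2^{-k}d^{(k)}$ is a capital function, computable because
$d^{(k)}(v)\le4^{|v|}$. On $X$ every term of the series is eventually at
least $1$, so $(\pi,d')$ wins.
\end{proof}

Fix a list $(\pi_i,d_i)_{i\ge1}$, not necessarily effective, in which every
strategy occurs infinitely often. Write $d_{i,t}(X)$ for the capital of
strategy $i$ on $X$ after $t$ queries. For a finite set $B$ of positions let
\[
R_i(B,t)=\{X:\text{the first $t$ queries of $\pi_i$ on $X$ include all of $B$}\},
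\qquad R_i(B)=\bigcup_tR_i(B,t).
\]
If $X\in R_i(B)$ we say that $\pi_i$ \emph{completes} $B$ on $X$.

\section{The splitting theorem and the universal test}\label{sec:split}

We quote two results. The first is the even/odd case of the splitting
theorem. It does not matter here whether binary strategies are required to be
total \cite{Merkle}.

\begin{theorem}[{\cite[Theorem 12]{MMNRS}}]\label{thm:split}
If $X$ is KL-random in base $2$, then $X_0$ or $X_1$ is ML-random.
\end{theorem}

An \emph{ML-test} is a uniformly effectively open sequence $(U_m)_{m\ge1}$
with $\lambda(U_m)\le2^{-m}$. A sequence is ML-random if it lies outside
$\bigcap_mU_m$ for every such test.

\begin{fact}[\cite{ML}; see {\cite[Section 3.2]{N09}}]\label{fact:univ}
There is an ML-test $(V_j)_{j\ge1}$ such that for every ML-test $(U_m)$ and
every $j$, some $U_m$ is contained in $V_j$.
\end{fact}

Indeed, one takes $V_j=\bigcup_{e\ge0}U^e_{j+e+1}$ for an effective list
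$(U^e_m)$ of all ML-tests.

\section{Pools from minimal arrays}\label{sec:pools}

\begin{definition}
An \emph{array} is a c.e.\ family of nonempty finite subsets of $\N$, given
by canonical indices, that has a member inside $[z,\infty)$ for every $z$. An
array $\cB$ \emph{refines} an array $\cA$ if every member of $\cB$ contains a
member of $\cA$.
\end{definition}

\begin{lemma}[pools]\label{lem:pool}
Let $j\ge1$, let $\varepsilon>0$ be rational, and let $\cA$ be an array.
There are an array $\cB$ refining $\cA$ and an algorithm that does the
following. Given $N\ge1$ and $z$, it outputs a number $T\ge z$ and pairwise
disjoint sets $B_1,\dots,B_N\in\cB$ inside $[z,\infty)$ whose union $G$
satisfies
\[
\sum_{i\le j}\lambda\bigl(R_i(B)\setminus R_i(G,T)\bigr)\le\varepsilon
\qquad\text{for every }B\in\cB .
\]
\end{lemma}

\begin{proof}
Take $j$ disjoint copies of $\cant$, and let $\mu$ be the measure that is
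$\lambda$ on each copy. Let $R(B,t)$ and $R(B)$ be the sets that are
$R_i(B,t)$ and $R_i(B)$ on the $i$th copy. Then $R(B,t)$ is a clopen set
computable from $B$ and $t$, and $R(B\cup B')=R(B)\cap R(B')$. Put
$\delta=\varepsilon/4$ and fix a rational $p$ with
\[
p\ <\ \inf_{\text{arrays }\cC}\ \sup_{B\in\cC}\mu(R(B))\ <\ p+\delta .
\]
The first inequality gives:
\begin{equation}\label{eq:min}
\text{every array has a member $B$ with }\mu(R(B))>p .
\end{equation}
The second gives an array $\cC_0$ with $\mu(R(C))<p+\delta$ for all
$C\in\cC_0$. Let $\cC$ consist of the unions $A\cup C$, with $A\in\cA$ and
$C\in\cC_0$, for which $\mu(R(A\cup C))>p$. This family is c.e. It has a
member inside any $[z,\infty)$, by \eqref{eq:min} for the array of all unions
$A\cup C\subseteq[z,\infty)$. So $\cC$ is an array refining $\cA$, and
\begin{equation}\label{eq:window}
p<\mu(R(B))<p+\delta\qquad(B\in\cC).
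\end{equation}

For $B\in\cC$ we can find the least $t$ with $\mu(R(B,t))>p$. Write $R^-(B)$
for this set $R(B,t)$, so that $\mu(R(B)\setminus R^-(B))<\delta$. Consider
the c.e.\ family
\[
\bigl\{B\cup B':\ B,B'\in\cC\text{ and }
\mu\bigl(R^-(B)\cap R^-(B')\bigr)\le p-2\delta\bigr\}.
\]
Its members satisfy $\mu(R(B\cup B'))\le p$, so by \eqref{eq:min} it is not
an array. That is, for some $z_0$ it has no member inside $[z_0,\infty)$. Let
$\cB$ be the array of members of $\cC$ inside $[z_0,\infty)$. For
$B,B'\in\cB$ we then have $\mu(R(B)\cap R(B'))>p-2\delta$, and so by
\eqref{eq:window}
\begin{equation}\label{eq:close}
\mu\bigl(R(B)\setminus R(B')\bigr)<3\delta .
\end{equation}

Given $N$ and $z$, the algorithm searches for $T\ge z$ and pairwise disjoint
$B_1,\dots,B_N\in\cB$ inside $[z,\infty)$ whose union $G$ has
$\mu(R(G,T))>p$. The unions of $N$ pairwise disjoint members of $\cB$ inside
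$[z,\infty)$ form an array, so the search ends by \eqref{eq:min}. Since
$R(G,T)\subseteq R(B_1)$, \eqref{eq:window} gives
$\mu(R(B_1)\setminus R(G,T))<\delta$. Together with \eqref{eq:close} for
$B'=B_1$, this yields $\mu(R(B)\setminus R(G,T))<4\delta$ for every
$B\in\cB$.
\end{proof}

\section{The stage construction}\label{sec:stage}

\subsection*{The equations}
Let $r\ge1$, and let $(B_u)_{u\in\F_2^r}$ be pairwise disjoint nonempty
finite sets of positions, the \emph{blocks}. Define $h\colon\cant\to\F_2^r$
by
\[
h(Y)=\sum_{u\in\F_2^r}\Bigl(\sum_{n\in B_u}Y(n)\Bigr)u .
\]
For a \emph{syndrome} $y=(y_0,y_1)\in\F_2^r\times\F_2^r$ put
\[
E^y=\{X:h(X_0)=y_0\text{ and }h(X_1)=y_1\}.
\]

\begin{lemma}\label{lem:hide}
Condition $\lambda$ on the digits at a finite set of positions that contains
fewer than half of the blocks. Then $h(X_0)$ and $h(X_1)$ are independent and
uniformly distributed, so each $E^y$ has conditional probability $4^{-r}$.
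\end{lemma}

\begin{proof}
For more than half of the vectors $u$, the block $B_u$ has a free position.
These vectors span $\F_2^r$, since a proper subspace contains at most half of
all vectors. Thus $h(X_c)$ is a surjective affine function of the free bits
of $X_c$, for $c=0,1$. The free bits of the two halves are independent and
fair.
\end{proof}

Taking the empty set of positions, we see that $h$ is uniformly distributed
under $\lambda$ and that $\lambda(E^y)=4^{-r}$.

\subsection*{The data}
Stage $j\ge1$ produces an array $\cB_j$, a \emph{rank} $r_j$, a family of
$2^{r_j}$ blocks whose union is the \emph{pool} $G_j$, a \emph{horizon}
$T_j$, and a set $E_j$ of the form $E^y$ for these blocks. The pools will be
pairwise disjoint. We start with $T_0=0$ and with the array $\cB_0$ of all
nonempty finite sets. Put
\[
f_j=4^{r_j}\one_{E_j},\qquad K_j=4^{r_1+\dots+r_j},\qquad
H_{ij}=R_i(G_j,T_j)\quad(i\le j).
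\]
Let $P_j=\lambda(\,\cdot\mid E_1\cap\dots\cap E_j)$. Its density with respect
to $\lambda$ is $f_1\cdots f_j\le K_j$; in particular $P_0=\lambda$ and
$K_0=1$. We measure the capital of strategy $i$, on the runs that have read
the pools $G_i,\dots,G_j$ on time, by
\[
a_{ij}=\int d_{i,T_j}\prod_{k=i}^{j}\bigl(f_k\one_{H_{ik}}\bigr)\,d\lambda
\qquad(j\ge i-1).
\]
For $j=i-1$ the product is empty, and $a_{i,i-1}=1$ by \eqref{eq:fair}.

\subsection*{Stage $j$}
Apply Lemma~\ref{lem:pool} to $j$, $\varepsilon_j=2^{-j}/K_{j-1}$ and
$\cB_{j-1}$, and let $\cB_j$ be the resulting array. Choose $z_j\ge T_{j-1}$
larger than every position in the earlier pools, and larger than every
position that $\pi_1,\dots,\pi_{j-1}$ can reach within $T_{j-1}$ queries on
any input. We first make all remaining choices for an arbitrary trial rank
$r\ge1$, and select $r_j$ at the end.

\smallskip
\emph{Pool and horizon.} Run the algorithm of Lemma~\ref{lem:pool} on $N=2^r$
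and $z=z_j$. Index the sets it outputs by $\F_2^r$ and take them as the
blocks, with $G_j=G$ and $T_j=T$. Then
\begin{equation}\label{eq:pool}
\sum_{i\le j}\lambda\bigl(R_i(B)\setminus H_{ij}\bigr)\le\varepsilon_j
\qquad\text{for every }B\in\cB_j .
\end{equation}

\emph{Syndrome.} Search for a syndrome $y$ such that, with $E_j=E^y$,
\begin{equation}\label{eq:choice}
\sum_{i\le j}\Bigl(2^{-i}(a_{ij}-a_{i,j-1})
+P_{j-1}(H_{ij})-P_j(H_{ij})\Bigr)<2^{-j}.
\end{equation}
There is one, because the average of the left side over all $4^r$ syndromes
is at most $0$. To see this, note that only $f_j$ depends on $y$, and that
its average is the constant function $1$. So $P_j(H_{ij})$ has average
$P_{j-1}(H_{ij})$, and $a_{ij}$ has average at most
\[
\int g\,d_{i,T_j}\,d\lambda,\qquad\text{where }
g=\prod_{k=i}^{j-1}\bigl(f_k\one_{H_{ik}}\bigr).
\]
The first $T_k$ answers received by $\pi_i$ determine whether $X\in H_{ik}$.
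If it is, they include every digit in $G_k$, and so they determine $f_k(X)$.
Hence $g$ is a function of the first $T_{j-1}$ answers, and by
\eqref{eq:fair} the last integral equals $a_{i,j-1}$.

\smallskip
\emph{Rank.} The two steps above are computable from $r$. They use a finite
amount of data that does not depend on $r$: the algorithm of
Lemma~\ref{lem:pool}, the number $z_j$, programs for the first $j$
strategies, and the earlier blocks, horizons and syndromes. Each integral in
\eqref{eq:choice} is a finite sum of computable reals, uniformly in $r$ and
$y$, so that \eqref{eq:choice} is a c.e.\ condition. With $h$ and $y$ those
of trial rank $r$, the clopen set
\[
U_r=\{Y\in\cant:h(Y)\in\{y_0,y_1\}\}
\]
is therefore computable from $r$. Its measure is at most $2^{1-r}$, so
$(U_{m+1})_{m\ge1}$ is an ML-test. By Fact~\ref{fact:univ} there is $r_j$
with $U_{r_j}\subseteq V_j$. We end the stage by adopting the blocks, horizon
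and syndrome of trial rank $r_j$. Then \eqref{eq:pool} and \eqref{eq:choice}
hold, and
\begin{equation}\label{eq:test}
X\in E_j\ \Longrightarrow\ X_0,X_1\in V_j .
\end{equation}

\subsection*{The measure}
Define $\rho$ as a product measure. For each $j$ one factor is the uniform
distribution on those assignments of digits to $G_j$ that satisfy $E_j$, and
each position outside the pools carries a uniform digit. An event that
depends on no position of $\bigcup_{k>j}G_k$ has the same probability under
$\rho$ and $P_j$. So the choice of the numbers $z_k$ ensures that, for
$i\le j$,
\begin{equation}\label{eq:horizon}
\text{the first $T_j$ answers received by $\pi_i$ have the same law under
$\rho$ and $P_j$.}
\end{equation}
Note also that $T_j\ge z_j\to\infty$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection*{Runs that detect nothing}
Call $\pi_i$ \emph{blind at stage $k$} on $X$ if, over its entire run on $X$,
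it completes fewer than half of the blocks of stage $k$. For $i\le j$ let
\[
L_{ij}=\{X:\pi_i\text{ is blind on $X$ at every stage }k\ge j\},\qquad
D_{ij}=\cant\setminus(H_{ij}\cup L_{ij}).
\]
The three sets $H_{ij}$, $L_{ij}$ and $D_{ij}$ partition $\cant$.

\begin{lemma}\label{lem:blind}
We have $\rho(L_{ij})=P_{j-1}(L_{ij})$, and strategy $i$ wins only on a
$\rho$-null subset of $L_{ij}$.
\end{lemma}

\begin{proof}
Let $\cT$ be the tree of all $v\in4^{<\N}$ such that, for every $k\ge j$, the
set of positions read by $\pi_i$ along $v$ contains fewer than half of the
blocks of stage $k$. Then $X\in L_{ij}$ if and only if its transcript belongs
to the set $[\cT]$ of infinite paths of $\cT$.

Let $v\in\cT$ and $k\ge j$. Under $\lambda(\,\cdot\mid[v]_{\pi_i})$ the
digits are independent. So $f_k$ is independent of $f_1\cdots f_{k-1}$, and
it has mean $1$ by Lemma~\ref{lem:hide}. Hence
$P_k([v]_{\pi_i})=P_{k-1}([v]_{\pi_i})$. For large $k$ this number is
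$\rho([v]_{\pi_i})$, and therefore
$\rho([v]_{\pi_i})=P_{j-1}([v]_{\pi_i})$.

The laws of the transcript under $\rho$ and $P_{j-1}$ thus agree on the
cylinders given by nodes of $\cT$. The intersection of $[\cT]$ with any
cylinder is a decreasing limit of finite disjoint unions of these, so the two
laws agree on all Borel subsets of $[\cT]$. Taking $[\cT]$ itself gives the
first claim. Taking the paths on which the capital tends to infinity gives
the second, because $P_{j-1}\le K_{j-1}\lambda$ and a strategy wins only on a
$\lambda$-null set.
\end{proof}

\begin{lemma}\label{lem:rare}
$\sum_{i\le j}P_{j-1}(D_{ij})\le6\cdot2^{-j}$.
\end{lemma}

\begin{proof}
For $i\le k$ let $M_{ik}$ be the set of $X\notin H_{ik}$ on which $\pi_i$ is
not blind at stage $k$. Such an $X$ lies in $R_i(B)\setminus H_{ik}$ for at
least half of the blocks $B$ of stage $k$. Averaging \eqref{eq:pool} over
these blocks gives
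\[
\sum_{i\le k}\lambda(M_{ik})\le2\varepsilon_k .
\]
Since $\cB_{k+1}$ refines $\cB_k$, the pool $G_{k+1}$ contains some
$B\in\cB_k$. Then $H_{i,k+1}\subseteq R_i(B)$ for all $i\le k$, and
\eqref{eq:pool} gives
\[
\sum_{i\le k}\lambda(H_{i,k+1}\setminus H_{ik})\le\varepsilon_k .
\]
Suppose that $X\notin H_{ij}$ and that $X$ avoids the sets
$H_{i,k+1}\setminus H_{ik}$ and $M_{ik}$ for all $k\ge j$. By induction
$X\notin H_{ik}$ for all $k\ge j$, and hence $X\in L_{ij}$. So these sets
cover $D_{ij}$, and
$\sum_{i\le j}\lambda(D_{ij})\le3\sum_{k\ge j}\varepsilon_k\le6\varepsilon_j$.
Now multiply by $K_{j-1}$.
\end{proof}

\subsection*{Proof of (i)}
Each $E_j$ is closed and has $\rho$-measure $1$, so it contains $\supp\rho$.
If $X\in\supp\rho$, then \eqref{eq:test} puts both $X_0$ and $X_1$ in
$\bigcap_jV_j$. They are therefore not ML-random, and
Theorem~\ref{thm:split} shows that $X$ is not KL-random in base $2$.

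\subsection*{Proof of (ii)}
We have $\rho(H_{ij})=P_j(H_{ij})$ by \eqref{eq:horizon}, and
$\rho(L_{ij})=P_{j-1}(L_{ij})$ by Lemma~\ref{lem:blind}. Passing to the third
set of the partition,
\[
\rho(D_{ij})=P_{j-1}(D_{ij})+P_{j-1}(H_{ij})-P_j(H_{ij}).
\]
Adding Lemma~\ref{lem:rare} to \eqref{eq:choice} therefore gives
\[
\sum_{i\le j}\Bigl(2^{-i}(a_{ij}-a_{i,j-1})+\rho(D_{ij})\Bigr)<7\cdot2^{-j}.
\]
Sum this over $j\le n$. The differences telescope and $a_{i,i-1}=1$, so
\begin{equation}\label{eq:total}
\sum_{i\le n}2^{-i}a_{in}+\sum_{i\le j\le n}\rho(D_{ij})<8
\qquad\text{for every }n .
\end{equation}

Let $H_i=\bigcap_{j\ge i}H_{ij}$. For $n\ge i$, by \eqref{eq:horizon} and
\eqref{eq:total},
\[
\int_{H_i}d_{i,T_n}\,d\rho
\ \le\ \int d_{i,T_n}\prod_{k=i}^n\one_{H_{ik}}\,dP_n
\ \le\ K_{i-1}\,a_{in}\ \le\ 2^{i+3}K_{i-1}.
\]
By Fatou's lemma, strategy $i$ wins only on a $\rho$-null subset of $H_i$.
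Combine this with Lemma~\ref{lem:blind}, and apply the Borel--Cantelli lemma
to \eqref{eq:total}. We find that $\rho$-almost every $X$ has two properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item whenever strategy $i$ wins on $X$, we have $X\notin H_i$ and
$X\notin L_{ij}$ for all $j\ge i$;
\item $X$ belongs to $D_{ij}$ for only finitely many pairs $(i,j)$.
\end{enumerate}
Suppose strategy $i$ wins on such an $X$. By (a) and (b) there is $j_0$ with
$X\in H_{ij}$ for all $j\ge j_0$. The same strategy occurs in the list with
some index $i'\ge j_0$, and then $X\in H_{i'}$, contrary to (a). So no
strategy wins on $X$, and Lemma~\ref{lem:save} gives (ii).

\smallskip
Finally, pick $X\in\supp\rho$ with $W_X$ KL-random in base $4$. Then $W_X$ is
not eventually constant, so $X$ and $W_X$ are the only expansions of $0.X$ in
their bases. This real is KL-random in base $4$ and not in base $2$. \qed

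\section{Remarks and questions}\label{sec:remarks}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\begin{remark}[where base $4$ is used]
Lemma~\ref{lem:hide} depends on the fact that an unread position conceals a
bit of each half. A binary strategy can read all of $X_0$ and none of $X_1$.
It then learns $h(X_0)$ without having seen a single whole digit. This is why
the proof does not conflict with Theorem~\ref{thm:split}.
\end{remark}

\begin{remark}[the theorem of Liu and Meng]\label{rem:binary}
Run the proof with binary strategies and bit positions. Take $y\in\F_2^r$ and
$U_r=E^y=\{X:h(X)=y\}$, and replace the powers of $4$ by powers of $2$. No
other change is needed. The resulting measure is supported in
$\bigcap_jV_j$, and almost every sequence is KL-random in base $2$. This is
\cite[Theorem 1]{LM}.
\end{remark}

\begin{remark}[complexity]
In both versions the construction can be carried out in $0''$. Being an index
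of a strategy is a $\Pi^0_2$ property, so $0''$ can list the strategies. The
conclusion of Lemma~\ref{lem:pool} is a $\Pi^0_2$ property of indices for
$\cB$ and for the algorithm, so $0''$ can search for such indices. The rest
of a stage is computable from them, including the rank, which can be taken to
be $j+e+2$ for an index $e$ of the test $(U_{m+1})$. A cylinder has the same
measure under $\rho$ and $P_j$ as soon as $z_{j+1}$ exceeds its length. So the
cylinder probabilities of $\rho$ are rational and computable in $0''$. The
bound in \cite[Theorem 1.4(a)]{KH}, for the binary version, is $0^{(4)}$.
\end{remark}

No computable measure is concentrated on the sequences that are KL-random but
not ML-random \cite[Remark 6.2]{KH}. Thus one case of
\cite[Question 11.3]{KH} is left.

\begin{question}
Can such a measure be computable in $0'$?
\end{question}

\end{document}
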